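\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Orb}{Orb}

\title{A short proof of the classification of full weight spectrum\\ one-orbit cyclic subspace codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castello, Polverino and Zullo classified the one-orbit cyclic subspace codes of dimension $k$ in which all the distances $2,4,\dots,2k$ occur. We give a short, self-contained proof by elementary linear algebra. One dimension count, used twice, replaces both the case analysis and the descent through a tower of quadratic extensions in the original proof. The argument works for every field extension of finite degree.
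\end{abstract}

\section{Introduction}

Let $L/F$ be a field extension of finite degree $n$. In coding theory, $F=\F_q$ and $L=\F_{q^n}$. All fields below lie between $F$ and $L$, and subspaces and dimensions are taken over $F$ unless another field is named. For a subspace $X\subseteq L$ and $\mu\in L^*$, put
\[
\delta_X(\mu)=\dim(X+\mu X)-\dim X=\dim X-\dim(X\cap\mu X).
\]
A subspace $S$ of dimension $k\ge1$ defines the \emph{one-orbit cyclic subspace code} $\Orb(S)=\{\mu S:\mu\in L^*\}$. The subspace distance between $S$ and $\mu S$ is $2\delta_S(\mu)$. The code has \emph{full weight spectrum} if $\delta_S$ takes all the values $1,\dots,k$. We then say that $S$ is FWS. This depends only on the code, since $\delta_{aS}=\delta_S$ for $a\in L^*$.

\begin{theorem}
A subspace $S\subseteq L$ of dimension $k\geq1$ is FWS if and only if, up to multiplication by an element of $L^*$, one of the following holds.
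\begin{enumerate}
\item[\textup{(1)}] $S=\la 1,\lambda,\dots,\lambda^{k-1}\ra_F$, where $\lambda\in L\setminus F$, $\ 2k-1\le[F(\lambda):F]$ and $2k\le n$.
\item[\textup{(2)}] $S=\la 1,\lambda,\dots,\lambda^{l-1}\ra_K\oplus F\lambda^l$, where $[K:F]=2$, $\ \lambda\in L\setminus K$ and $k=2l+1\le[K(\lambda):K]$.
\end{enumerate}
\end{theorem}

For finite fields this is exactly the main theorem of Castello, Polverino and Zullo \cite[Theorem~1.2]{CPZ}. Indeed, with $d=[F(\lambda):F]$, the inequalities in (1) say that $k\le(d+1)/2$ if $d<n$, and that $k\le n/2$ if $d=n$. The conditions in (2) say that $n$ is even, $K=\F_{q^2}$ and $l<[K(\lambda):K]/2$.

\paragraph{Previous work.}
The proof in \cite{CPZ} starts from the structure of the subspaces for which $\delta_S$ takes the value $1$. This structure was found by Napolitano, Polverino, Santonastaso and Zullo \cite[Lemma~3.1]{NPSZ}, extending a lemma of Bachoc, Serra and Z\'emor \cite[Lemma~4]{BSZ}. A theorem in four parts \cite[Theorem~6.3]{CPZ} is then used to exclude most of these subspaces. The remaining case is settled by explicit computations and a descent through the tower $\F_{q^2}\subset\F_{q^4}\subset\F_{q^8}\subset\cdots$ \cite[Section~6.2]{CPZ}. Family (1) is treated by computing its whole weight distribution, using trace duality and a count of coprime polynomials.

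Building on \cite{CPZ}, Shi and Song \cite{SS} study the more general $r$-FWS codes, and Shi and \"Ozbudak \cite{SO} determine the linear equivalence classes within the two families. We know of no proof of the classification other than the one in \cite{CPZ}.

\paragraph{What is new.}
The contribution of this note is the proof, which has two new ingredients.
\begin{itemize}
\item Lemma~\ref{gap} shows that a subspace lying strictly between two consecutive subspaces over a field of degree $t\ge3$ misses one of the values $t-1$ and $t$. It assumes nothing else about the subspace, and so it replaces both the four-part theorem and the descent.
\item In the quadratic case, a parity argument applied to one element $\mu$ with $\delta_S(\mu)=2$ produces the generator of family (2) directly.
\end{itemize}
Neither finiteness of $F$ nor separability is used, so the theorem extends to all extensions of finite degree. The proof also covers a case missed in the arXiv version of \cite{CPZ} (see Section~\ref{remark}).

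No outside result is used. Lemma~\ref{chain} is the structure result of \cite{NPSZ}, which we prove by the induction of \cite{BSZ}. The idea of comparing $S$ with subspaces over a larger field comes from \cite{CPZ}, and for $t=2$ the three cases in the proof of Lemma~\ref{gap} correspond to \cite[Proposition~4.8]{CPZ}. Step~4 below is the argument of \cite[Proposition~4.1]{CPZ}. The polynomial calculation in Section~\ref{suff} is a special case of the method of \cite[Lemma~2.5]{JV} and \cite[Proposition~4.10]{CPZ}.

\section{Two lemmas}

We use two immediate facts about a subspace $X\subseteq L$ over a field $E$. First, every value of $\delta_X$ is a multiple of $[E:F]$, because $X+\mu X$ is also an $E$-subspace. Second, if $\mu X\subseteq X$, then $X$ is a subspace over $E[\mu]=E(\mu)$.

\begin{lemma}\label{chain}
Let $X\subseteq L$ be a subspace over a field $B$, and let $\lambda\in L^*$ satisfy $\dim_B(X+\lambda X)=\dim_BX+1$. Then
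\[
X=U\oplus b\la1,\lambda,\dots,\lambda^{m-1}\ra_B,
\]
where $U$ is a $B(\lambda)$-subspace, $b\notin U$ and $0<m<[B(\lambda):B]$.
\end{lemma}

\begin{proof}
We first show, by induction on $\dim_BX$, that $X=U+b\la1,\dots,\lambda^{m-1}\ra_B$ for some $B(\lambda)$-subspace $U$, some $b\in L$ and some $m\ge1$. The space $X'=X\cap\lambda^{-1}X$ is a $B$-hyperplane of $X$, and $X'\subseteq X'+\lambda X'\subseteq X$. If $X'+\lambda X'=X'$, take $U=X'$, $m=1$ and any $b\in X\setminus X'$. Otherwise $X'+\lambda X'=X$, so the induction hypothesis applies to $X'$. It gives $X'=U+b\la1,\dots,\lambda^{r-1}\ra_B$, and hence $X=X'+\lambda X'=U+b\la1,\dots,\lambda^{r}\ra_B$.

Since $X$ is not a $B(\lambda)$-subspace, we have $b\notin U$ and $m<[B(\lambda):B]$. The sum is direct because $b\notin U$ implies $U\cap bB(\lambda)=0$.
\end{proof}

\begin{lemma}\label{gap}
Let $E$ be a field with $t=[E:F]\ge3$. Let $S$ be a subspace with $U\subsetneq S\subsetneq Y$, where $U$ and $Y$ are $E$-subspaces of $L$ and $\dim_E(Y/U)=1$. Then $\delta_S$ does not take both of the values $t-1$ and $t$. In particular, if $S$ is FWS, then $U=0$.
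\end{lemma}

\begin{proof}
Let $m=\dim(S/U)$, so that $0<m<t$. For $\mu\in L^*$, consider
\[
R=\frac{S+\mu S}{U+\mu U}\ \subseteq\ Q=\frac{Y+\mu Y}{U+\mu U}.
\]
With each $\delta$ evaluated at $\mu$, we have
\[
\dim R=m+\delta_S-\delta_U,\qquad \dim Q=t+\delta_Y-\delta_U.
\]
Addition induces an $E$-linear surjection $(Y/U)\oplus(\mu Y/\mu U)\to Q$, so $\dim_EQ\le2$. It maps the $2m$-dimensional space $(S/U)\oplus(\mu S/\mu U)$ onto $R$. If $\dim_EQ=2$, the map is bijective. If $\dim_EQ=1$, it is injective on at least one of the two summands, so $m\le\dim R\le\min(2m,t)$. There are therefore three cases:
\[
\begin{array}{c|c|l|l}
\dim_EQ&\dim R&\text{relation}&\text{value of }\delta_S\\ \hline
0&0&\delta_U=\delta_Y+t&\delta_Y+(t-m)\\
1&m+\varepsilon&\delta_U=\delta_Y&\delta_U+\varepsilon\\
2&2m&\delta_Y=\delta_U+t&\delta_U+m
\end{array}
\]
Here $0\le\varepsilon\le\min(m,t-m)\le t/2$, and $\delta_U,\delta_Y$ are nonnegative multiples of $t$.

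Suppose that $\delta_S(\alpha)=t$ and $\delta_S(\beta)=t-1$. Only the middle row can give a multiple of $t$, so
\[
\delta_U(\alpha)=\delta_Y(\alpha)=t.
\]
The middle row cannot give $t-1$, because $t/2<t-1<t$. The other two rows then show that
\[
\{\delta_U(\beta),\delta_Y(\beta)\}=\{0,t\}.
\]
Since one of these two values is nonzero, $\beta\notin E$. Since the other is zero, some $X\in\{U,Y\}$ is an $E(\beta)$-subspace. Then $\delta_X(\alpha)=t$ is a multiple of $[E(\beta):F]>t$, a contradiction.

Finally, if $U\neq0$, then $\dim S>t$, so an FWS subspace $S$ would take both values.
\end{proof}

\section{Proof of necessity}

Let $S$ be FWS of dimension $k$.

\paragraph{Step 1: the value $1$.}
Choose $\lambda$ with $\delta_S(\lambda)=1$, and put $K=F(\lambda)$. By Lemma~\ref{chain},
\[
S=U\oplus b\la1,\lambda,\dots,\lambda^{m-1}\ra_F,
\]
where $U$ is a $K$-subspace, $b\notin U$ and $0<m<[K:F]$. If $U=0$, then $b^{-1}S$ has the form in (1), and we go to Step~4.

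Suppose that $U\ne0$. Lemma~\ref{gap}, applied to $U\subsetneq S\subsetneq U\oplus Kb$, forces $[K:F]=2$. Hence $m=1$ and
\[
S=U\oplus Fb,\qquad k=2l+1,\qquad l=\dim_KU\ge1.
\]

\paragraph{Step 2: the value $2$.}
We claim that there is $\nu\in L^*$ with
\begin{equation}\tag{$*$}
\dim_K(U+\nu U)=l+1\qquad\text{and}\qquad b\in U+\nu U.
\end{equation}
Choose $\mu$ with $\delta_S(\mu)=2$, and note that $\mu\notin F$. The quotient $(S+\mu S)/(U+\mu U)$ is spanned over $F$ by the classes of $b$ and $\mu b$. Its dimension is odd, because $\dim(S+\mu S)=2l+3$ and $U+\mu U$ is a $K$-subspace. So its dimension is $1$, and $\dim_K(U+\mu U)=l+1$.

If $b\in U+\mu U$, take $\nu=\mu$. Otherwise the class of $b$ spans the quotient, so $(\mu-c)b\in U+\mu U$ for some $c\in F$. Then $\nu=(\mu-c)^{-1}$ satisfies $(*)$, since
\[
U+\nu U=\nu\bigl((\mu-c)U+U\bigr)=\nu(U+\mu U).
\]

\paragraph{Step 3: the two lemmas again.}
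Put $E=K(\nu)$. By $(*)$ and Lemma~\ref{chain} with $B=K$,
\[
U=W\oplus a\la1,\nu,\dots,\nu^{j-1}\ra_K,
\]
where $W$ is an $E$-subspace, $a\notin W$ and $0<j<[E:K]$. Thus $U+\nu U=U+Ka\nu^j$. As $b$ lies in this space but not in $U$, we have $b\in U+\gamma a\nu^j$ for some $\gamma\in K^*$. Replacing $a$ by $\gamma a$ preserves the formula for $U$ and gives
\[
S=W\oplus a\bigl(\la1,\nu,\dots,\nu^{j-1}\ra_K\oplus F\nu^j\bigr).
\]
The degree $[E:F]=2[E:K]$ is even and at least $4$. We have $W\subseteq S\subseteq W\oplus Ea$, and both inclusions are strict because $\dim S$ is odd. Lemma~\ref{gap} gives $W=0$. Hence $j=l$, and $a^{-1}S$ has the form in (2), with $\nu\notin K$ in place of $\lambda$.

\paragraph{Step 4: the inequalities.}
After scaling and renaming, $S$ has the form in (1) or (2). It is contained in $E=F(\lambda)$ or $E=K(\lambda)$, respectively. Since $\delta_S$ takes the value $k$, some $S+\mu S$ has dimension $2k$, so $2k\le n$.

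Now choose $\mu$ with $\delta_S(\mu)=k-1$ (take $\mu=1$ if $k=1$). Then $S\cap\mu S\ne0$, so $\mu$ is a quotient of two nonzero elements of $S$ and lies in $E$. Hence
\[
2k-1=\dim(S+\mu S)\le[E:F].
\]
This completes case (1). In case (2) it reads $2k-1\le2[K(\lambda):K]$, which gives $k\le[K(\lambda):K]$. \qed

\section{Proof of sufficiency}\label{suff}

\paragraph{Family (1).}
Let $d=[F(\lambda):F]\ge2k-1$. For $1\le i\le k$ we have $S+\lambda^iS=\la1,\lambda,\dots,\lambda^{k+i-1}\ra_F$, so $\delta_S(\lambda^i)=i$ whenever $k+i\le d$. This leaves only the value $k$ when $d=2k-1$. In that case $d<n$, and any $\mu\in L\setminus F(\lambda)$ gives $S\cap\mu S=0$, that is, $\delta_S(\mu)=k$.

\paragraph{Family (2).}
Let $V$ be the $F$-space of polynomials in $K[x]$ of degree at most $l$ whose coefficient of $x^l$ lies in $F$. Evaluation at $\lambda$ is an isomorphism from $V$ to $S$. For $0\le i\le l$ and $c\in K^*$, put
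\[
\mu=c\,\lambda^i/(\lambda+1)^i .
\]
Then $S\cap\mu S$ is isomorphic to the space of pairs $(f,g)\in V^2$ with $f(\lambda)=\mu g(\lambda)$. Since $l+i\le 2l<[K(\lambda):K]$, this equation is equivalent to the polynomial identity $(x+1)^if=cx^ig$. As $x$ and $x+1$ are coprime, its solutions are
\[
f=cx^ih,\qquad g=(x+1)^ih,\qquad h\in K[x].
\]
Both $f$ and $g$ lie in $V$ exactly when $\deg h\le l-i$ and the coefficient of $x^{l-i}$ in $h$ lies in $F\cap c^{-1}F$. Therefore $\dim(S\cap\mu S)=2(l-i)+\dim(F\cap c^{-1}F)$, and
\[
\delta_S(\mu)=\begin{cases}2i&\text{if }c\in F,\\ 2i+1&\text{if }c\notin F.\end{cases}
\]
These values include $1,\dots,2l+1=k$. The theorem is proved. \qed

\section{Why Lemma~\ref{gap} involves two values}\label{remark}

This section is not needed for the proof. It shows that the value $t-1$ alone cannot be excluded in Lemma~\ref{gap}. Take $F=\F_q$, $L=\F_{q^{24}}$, $\lambda\in\F_{q^3}\setminus\F_q$ and $b\in L\setminus\F_{q^6}$. Put
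\[
U=\F_{q^6},\qquad S=U\oplus b\la1,\lambda\ra_F,\qquad Y=U\oplus b\F_{q^3},
\]
so that $t=3$ and $m=2$. For $\mu\in\F_{q^6}\setminus\F_{q^3}$, we have $\mu U=U$, and the sum $U+b\F_{q^3}+\mu b\F_{q^3}$ is direct. Hence $S\cap\mu S=U$ and $\delta_S(\mu)=2$.

The largest field over which $Y$ is a subspace is $\F_{q^3}$, since its degree divides $\gcd(9,24)=3$. Theorem~6.3(iv) of the May 2024 arXiv version of \cite{CPZ}, deduced there from Lemma~6.4, asserts that distance $4$ does not occur in this situation. The example shows that this auxiliary assertion fails as stated. The classification is unaffected: by Lemma~\ref{gap}, this code misses distance $6$ instead.

\end{document}
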